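# ROUND POINTS FOR FLOWS BY HIGH POWERS OF CURVATURE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A closed, strictly convex hypersurface of revolution in $\mathbf R^{n+1}$ is moved inward with speed $f(\kappa)^\alpha$. Here $f$ is an increasing symmetric function of the principal curvatures, homogeneous of degree one, which satisfies a growth condition. We prove that for every $\alpha>1$ the hypersurface contracts to a round point. No pinching is asked of the initial hypersurface, and no concavity is asked of $f$. The theorem covers all powers of degree greater than one of the mean curvature, of the higher mean curvatures, and of the norm of the second fundamental form.

For powers of the mean curvature the same conclusion is obtained for every strictly convex hypersurface of cohomogeneity one. The problem without symmetry is not settled here.

## TABLE OF CONTENTS

1. Introduction.
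2. The Flow and its Jacobi Fields.
3. Hypersurfaces of Revolution.
4. Control of the Shape.
5. Monotonicity at the Poles.
6. Self-Similar Solutions.
7. Convergence to the Sphere.
8. Other Symmetry Groups.

Appendix A. Two Inequalities for Powers of the Mean Curvature.

## 1. Introduction

The subject of this paper is the final shape of a convex hypersurface which contracts by a high power of its curvature.

Fix $n\ge2$. By a *curvature function* we mean a smooth, positive, symmetric function $f$ on the open positive orthant of $\mathbf R^n$, homogeneous of degree one, with $\partial f/\partial\kappa_i>0$ and $f(1,\dots,1)=1$. A hypersurface is *strictly convex* if it is smooth and all its principal curvatures $\kappa_i$ are positive. Starting from a closed, strictly convex $M_0\subset\mathbf R^{n+1}$, we consider the flow
$$
\frac{\partial X}{\partial\tau}=-f(\kappa)^\alpha\,\nu, \tag{1.1}
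$$
where $\nu$ is the outer normal. The solution *contracts to a round point* if it stays strictly convex, shrinks to a point in finite time, and converges smoothly to a sphere after rescaling about that point.

Huisken [Hu] proved that this always happens for the mean curvature flow, and Andrews [A$_1$], [A$_3$] extended the result to large classes of speeds with $\alpha=1$. For $\alpha>1$ the ratio of the principal curvatures can get worse along the flow, and the question is largely open. It was settled for powers of the Gauss curvature by Brendle, Choi and Daskalopoulos [BCD], following Andrews, Guan and Ni [AGN]. That proof uses an entropy special to the Gauss curvature.

We answer the question for hypersurfaces of revolution, for all $\alpha>1$. Set
$$
g(q)\equiv\frac1{f(1/q,1,\dots,1)},\qquad q>0 .
$$
Our only further assumption on $f$ is the *growth condition*
$$
\lim_{q\to0}g(q)=0\qquad\text{and}\qquad\liminf_{q\to0}g'(q)>0. \tag{1.2}
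$$
The main result, Theorem 7.1, is the following.

> *If $f$ satisfies (1.2) and $\alpha>1$, then every closed, strictly convex hypersurface of revolution contracts to a round point under (1.1).*

Condition (1.2) holds when $f$ is a root of a symmetric polynomial with non-negative coefficients, and also when $f$ is convex (Example 3.1). So the theorem applies to the speeds $H^\alpha$, $|A|^\alpha$ and $\sigma_k^{\alpha/k}$.

**Historical Note.** For $\alpha>1$, convergence to a round point is known when $M_0$ is sufficiently pinched. See Schulze [S$_2$], Andrews [A$_3$], and Andrews and McCoy [AM]. For surfaces without pinching, Schnürer [Sc] treated the speed $|A|^2$, and Schnürer and Schulze (in the appendix to [S$_2$]) treated $H^\alpha$ for $\alpha\le5$. Franzen [F] showed that monotone quantities of the kind used there cease to exist for large powers.

Two papers on hypersurfaces of revolution are closest to this one. McCoy, Mofarreh and Wheeler [MMW] treated general speeds, with a pinching hypothesis when $\alpha>1$. Li, Wang and Wu [LWW] treated $\sigma_k^{\alpha/k}$ without pinching, for $\alpha$ in a bounded interval depending on $n$ and $k$. Theorem 7.1 removes both the pinching and the bound on $\alpha$.

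The proof uses no entropy and no quantity that measures the distance from the sphere monotonically. It has three steps.

- A one-sided curvature estimate and a barrier keep the rescaled bodies from becoming long or flat (Section 4).
- A count of sign changes shows that the rescaled positions of the two poles are eventually monotone in time. This forces every limit of the rescaled flow to be stationary (Section 5). The idea goes back to Matano's work [M] on parabolic equations in one space variable.
- A comparison with spheroids shows that a stationary limit is a sphere (Section 6). This comparison also excludes a flat side in the limit.

The second step only requires a one-dimensional orbit space. In Section 8 we use this to prove a second result, Theorem 8.1.

> *For every $\alpha>1$, every closed, strictly convex hypersurface of cohomogeneity one contracts to a round point under the flow by $H^\alpha$.*

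Symmetry is essential to the second step. For general convex initial data the problem remains open.

## 2. The Flow and its Jacobi Fields

Throughout the paper $\alpha>1$. No symmetry is assumed in this section, and the material in it is standard.

### Preliminaries

Let $K_\tau$ be the convex body bounded by the hypersurface at time $\tau$, and let $u(\cdot,\tau)$ be its support function on $S^n$. In an orthonormal frame set $R_{ij}=\nabla_i\nabla_ju+u\delta_{ij}$. The eigenvalues of $R$ are the principal radii $1/\kappa_i$, and (1.1) is equivalent to
$$
u_\tau=-S,\qquad S\equiv f(R^{-1})^\alpha. \tag{2.1}
$$
The matrix $a^{ij}\equiv-\partial S/\partial R_{ij}$ is positive definite, and $a^{ij}R_{ij}=\alpha S$. Hence (2.1) has a unique smooth solution with $R>0$ on a maximal interval $[0,T)$. This solution retains the symmetries of $M_0$. Set
$$
L\varphi\equiv a^{ij}\nabla_i\nabla_j\varphi+(\operatorname{tr}a)\varphi .
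$$
A solution of $\varphi_\tau=L\varphi$ will be called a **Jacobi field**.

**Elementary Properties.**

(1) Inclusions between solutions are preserved. A ball of radius $\rho$ disappears after time $\rho^{1+\alpha}/(1+\alpha)$. In particular $T<\infty$.

(2) For $p\in\mathbf R^{n+1}$ and $\tau_0\in\mathbf R$, the functions $S$, $\langle p,\nu\rangle$ and $u+(1+\alpha)(\tau-\tau_0)S$ are Jacobi fields. For the last one, use $Lu=\alpha S$.

(3) The minimum of $S$ is non-decreasing in time, by (2) and the maximum principle.

### Bounds for the Speed

The lower bound uses a device of Smoczyk [Sm]; see also [AMZ].

**Lemma 2.1.** *For $\tau_0<\tau$ and $\nu\in S^n$,*
$$
(1+\alpha)(\tau-\tau_0)\,S(\nu,\tau)\ \ge\ u(\nu,\tau_0)-u(\nu,\tau).
$$

**Proof.** For $p\in K_{\tau_0}$ the Jacobi field $u-\langle p,\cdot\rangle+(1+\alpha)(\tau-\tau_0)S$ is non-negative at time $\tau_0$, and so it remains non-negative. Choose $p$ with $\langle p,\nu\rangle=u(\nu,\tau_0)$. ∎

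The upper bound is Tso's argument [T].

**Lemma 2.2.** *Suppose that $\operatorname{tr}a\ge c_1S^{1+1/\alpha}$ on $[\tau_0,\tau_1]$ with $c_1>0$, and that $K_{\tau_1}$ contains a ball of radius $2d$. Then*
$$
S(\cdot,\tau_1)\le C(\alpha,c_1)\,\operatorname{diam}(K_{\tau_1})\,\max\left\{d^{-1-\alpha},\ d^{-1}(\tau_1-\tau_0)^{-\alpha/(1+\alpha)}\right\}.
$$

**Proof.** Put the origin at the center of the ball, so that $u\ge2d$ on $[\tau_0,\tau_1]$. Set $Q=S/(u-d)$. At a spatial maximum of $Q$, the equations $S_\tau=LS$ and $Lu=\alpha S$ give
$$
Q_\tau\le Q^2\left(1+\alpha-\frac{d\operatorname{tr}a}{S}\right)\le Q^2\left(1+\alpha-c_1d\,(dQ)^{1/\alpha}\right).
$$
Once $Q\ge Cd^{-1-\alpha}$, the right side is at most $-\frac12c_1d^{1+1/\alpha}Q^{2+1/\alpha}$. Integrating this inequality for $\max Q$ gives the result. ∎

### The Rescaled Flow

Suppose that $K_\tau$ shrinks to the origin as $\tau\to T$. Define
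$$
\lambda=\big((1+\alpha)(T-\tau)\big)^{1/(1+\alpha)},\qquad t=-\log\lambda,\qquad h=u/\lambda,\qquad F=\lambda^\alpha S .
$$
Then $h>0$ is the support function of $K_\tau/\lambda$, the function $F$ is $f(\kappa)^\alpha$ computed for this body, and
$$
h_t=h-F. \tag{2.2}
$$
By Property (1),
$$
\operatorname{inradius}(K_\tau/\lambda)\le1\le\operatorname{circumradius}(K_\tau/\lambda). \tag{2.3}
$$
Lemma 2.1 gives, for $s>0$,
$$
F(\nu,t)\ \ge\ e^{-(1+\alpha)s}\left(e^sh(\nu,t-s)-h(\nu,t)\right). \tag{2.4}
$$
Finally, Property (2) with $\tau_0=T$ shows that
$$
\lambda h_t=u-(1+\alpha)(T-\tau)S\quad\text{is a Jacobi field.} \tag{2.5}
$$

## 3. Hypersurfaces of Revolution

In Sections 3 and 4 we assume that $M_0$ is a hypersurface of revolution and that $f$ satisfies (1.2).

**Example 3.1.** Write $\chi(s)=f(s,1,\dots,1)$, so that $g'(1/s)=s^2\chi'(s)/\chi(s)^2$. Condition (1.2) holds in each of the following cases.

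(a) $f=p^{1/k}$, where $p$ is a symmetric form of degree $k$ with non-negative coefficients. Here $\chi(s)\sim cs^\gamma$ and $\chi'(s)\sim c\gamma s^{\gamma-1}$ as $s\to\infty$, with $0<\gamma\le1$.

(b) $f$ is convex. Here $\chi'(s)\ge1/n$ and $\chi(s)\le s$ for $s\ge1$.

(c) The dual function $1/f(1/\rho_1,\dots,1/\rho_n)$ is concave and vanishes on the boundary of the orthant. Here $g$ is concave, so $g'\ge1/n$ on $(0,1]$.

### The Two Radii

Let $\theta\in[0,\pi]$ be the angle between $\nu$ and the axis. A prime on a function of $\theta$ denotes $\partial/\partial\theta$. The principal radii are
$$
x=u''+u\quad(\text{once})\qquad\text{and}\qquad y=u+u'\cot\theta\quad(n-1\text{ times}).
$$
They are smooth in $\theta$, even about each pole, and equal at the poles.

The point with normal $\nu$ lies at distance $r=y\sin\theta$ from the axis and at height $z=u\cos\theta-u'\sin\theta$. One has
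$$
u=r\sin\theta+z\cos\theta,\qquad z'=-x\sin\theta,\qquad y'=(x-y)\cot\theta. \tag{3.1}
$$
Set
$$
q\equiv x/y\qquad\text{and}\qquad G\equiv y\,g(q),\qquad\text{so that}\quad S=G^{-\alpha}.
$$
Since $g$ is increasing and $g(1)=1$, the differences $G-y$ and $x-y$ have the same sign. By (3.1),
$$
(\log y)'=(q-1)\cot\theta,\qquad(\log S)'=-\alpha(q-1)\cot\theta-\alpha\frac{g'(q)}{g(q)}q'. \tag{3.2}
$$

### One-Sided Pinching

The ratio $q$ obeys the maximum principle from above, whatever the value of $\alpha>1$. Computations of this kind appear in [A$_3$] and [MMW].

**Lemma 3.2.** *At a local maximum of $q$ in $(0,\pi)$ with $q>1$,*
$$
(S''+S)-q\,(S'\cot\theta+S)>0. \tag{3.3}
$$
*Consequently $q\le q_0\equiv\max q(\cdot,0)$ throughout the flow.*

**Proof.** At a point where $q'=0$, differentiation of (3.2) shows that the left side of (3.3), divided by $S$, equals
$$
-\alpha\frac{g'}{g}q''+(q-1)\left[\frac{\alpha}{\sin^2\theta}-1+\big(\alpha^2(q-1)+\alpha q\big)\cot^2\theta\right].
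$$
This is positive when $q''\le0$ and $q>1$. By (2.1) the left side of (3.3) is $-yq_\tau$. Since $q=1$ at the poles, the second assertion follows. ∎

The eigenvalue of $a$ in the direction of the meridian is $\alpha Sg'(q)/G$. By (1.2), $g'$ has a positive lower bound on $(0,q_0]$. Therefore
$$
\operatorname{tr}a\ge c_1S^{1+1/\alpha}, \tag{3.4}
$$
and Lemma 2.2 applies.

**Lemma 3.3.** *For $\theta\le\pi/2$, the value $y(\theta)$ lies between the minimum and the maximum of $G$ on $[0,\theta]$. The corresponding statement holds at the other pole.*

**Proof.** We have $y(0)=G(0)$, and on $(0,\pi/2)$ the derivative $y'$ has the sign of $G-y$. So $y$ cannot leave the stated range. ∎

**Lemma 3.4.** *At a point where $q\le q_0$, $y\le C$ and $S\le C$, both radii lie in a compact subinterval of $(0,\infty)$ which depends only on $C$, $q_0$, $f$ and $\alpha$.*

**Proof.** We have $y\,g(q)=G\ge C^{-1/\alpha}$. Since $g(q)\le g(q_0)$, this bounds $y$ from below. Since $y\le C$, it bounds $g(q)$ from below, and hence $q$, by (1.2). ∎

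### Regularity

Because of the symmetry, no concavity is needed for the higher estimates.

**Lemma 3.5.** *Let $\Omega$ be $S^n$ or a cap $\{\theta<\theta_1\}$ with $\theta_1<\pi$. Suppose that $|u|\le C$ and $1/C\le x,y\le C$ on $\Omega\times(\tau_1,\tau_2)$. Then for compact $\Omega'\subset\Omega$ and $\epsilon>0$, each derivative of $u$ is bounded on $\Omega'\times[\tau_1+\epsilon,\tau_2)$. The bounds depend on the solution only through $C$.*

**Proof.** The operator $L$ is uniformly elliptic with bounded coefficients. The Krylov–Safonov estimate (see [L]), applied to $S_\tau=LS$, gives an interior $C^\gamma$ bound for $S$, and hence for $G$, with some $0<\gamma<1$.

Near the pole $\theta=0$, Lemma 3.3 gives $|G-y|\le C\theta^\gamma$. Since $G-y=y(g(q)-1)$, it follows that $|x-y|\le C\theta^\gamma$. Then $|y'|\le C\theta^{\gamma-1}$ by (3.1). The other pole is treated in the same way, and away from the poles $y'$ is bounded. Thus $y$ is bounded in $C^\gamma$ on each time slice, and so is $x=y\,g^{-1}(G/y)$.

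Now $R=yI+(x-y)\,d\theta\otimes d\theta$, and $x-y$ vanishes at the poles. Hence $u$ is bounded in $C^{2,\gamma}$ on each time slice. As $u_\tau$ is bounded, interpolation shows that $\nabla^2u$ is also Hölder continuous in time. The Schauder estimates give the rest. ∎

## 4. Control of the Shape

Let $\rho=\max r$ be the equatorial radius of $K_\tau$, and let $w=u(0)+u(\pi)$ be its width along the axis. Both decrease in time. By (3.1) and Lemma 3.2,
$$
w=\int_0^\pi q\,r\,d\theta\le\pi q_0\,\rho. \tag{4.1}
$$

A plane section through the axis contains a convex quadrilateral with area $\rho w$ and perimeter at most $4\rho+2w$. It therefore contains a disk of radius $\rho w/(4\rho+2w)$. By symmetry and convexity, this disk can be centered on the axis. Hence
$$
\operatorname{inradius}(K_\tau)\ge\tfrac16\min\{\rho,w\},\qquad\operatorname{circumradius}(K_\tau)\le\rho+w. \tag{4.2}
$$

By (4.1) the body cannot become long. The next lemma says that a flat body loses its width slowly.

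**Lemma 4.1.** *For $\tau_0<\tau_1<T$,*
$$
w(\tau_1)\ \ge\ \frac{w(\tau_0)}2-2\left(\frac{2w(\tau_0)}{\rho(\tau_1)^2}\right)^{\alpha}(\tau_1-\tau_0).
$$

**Proof.** Write $w_0=w(\tau_0)$ and $\rho_1=\rho(\tau_1)$. Place the top of $K_{\tau_0}$ at height zero. For $\tau_0\le\tau\le\tau_1$, the upper boundary of $K_\tau$ over the disk $\{r\le\rho_1\}$ is the graph of a concave function $Z\ge-w_0$. It satisfies $Z_\tau=-vS$, where $v=(1+|DZ|^2)^{1/2}$.

Fix $\epsilon>0$ and $\mu>(2w_0/\rho_1^2)^\alpha$, and set
$$
Z_0=-\epsilon-\frac{w_0}4-\frac{w_0r^2}{\rho_1^2}-\mu(\tau-\tau_0).
$$
At time $\tau_0$, concavity gives $Z\ge-w_0r/\rho_1>Z_0$. Also $Z>Z_0$ on $r=\rho_1$.

Suppose there is a first point of contact. There $Z_\tau\le-\mu$ and $-D^2Z\le(2w_0/\rho_1^2)I$. So the principal curvatures are at most $2w_0/(v\rho_1^2)$, and
$$
vS\le v^{1-\alpha}(2w_0/\rho_1^2)^\alpha<\mu,
$$
a contradiction.

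Thus the top descends by at most $w_0/4+(2w_0/\rho_1^2)^\alpha(\tau_1-\tau_0)$. The bottom rises by at most the same amount. ∎

**Proposition 4.2.** *The bodies $K_\tau$ shrink to a point as $\tau\to T$.*

**Proof.** Suppose first that the inradius stays bounded below. Then $S$ is bounded above, by Lemma 2.2 and (3.4). By Property (3), $G$ is bounded above, and so is $y$ by Lemma 3.3. Lemmas 3.4 and 3.5 now give a strictly convex limit at time $T$. This contradicts the maximality of $T$.

So the inradius tends to zero, and $w\to0$ by (4.1) and (4.2). Suppose that $\rho$ has a positive limit. Letting $\tau_1\to T$ in Lemma 4.1 gives $1\le Cw(\tau_0)^{\alpha-1}(T-\tau_0)$. This is false for $\tau_0$ near $T$. ∎

From now on this point, which lies on the axis, is the origin.

**Proposition 4.3.** *The rescaled bodies $K_\tau/\lambda$ have diameter bounded above and inradius bounded below. The rescaled speed $F$ is bounded above.*

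**Proof.** Regard $\bar\rho=\rho/\lambda$ and $\bar w=w/\lambda$ as functions of $t$. By (2.3), (4.1) and (4.2),
$$
\bar\rho\ge(1+\pi q_0)^{-1}\qquad\text{and}\qquad\bar w\le C_0\equiv6\pi q_0 .
$$
For $s\ge0$, Lemma 4.1 becomes
$$
e^{-s}\bar w(t+s)\ \ge\ \frac{\bar w(t)}2-\left(\frac{2e^{2s}\,\bar w(t)}{\bar\rho(t+s)^2}\right)^{\alpha}. \tag{4.3}
$$
Since $\alpha>1$, there is an $\epsilon>0$, smaller than the initial value of $\bar w$, such that
$$
\bar w(t)=\epsilon\quad\Longrightarrow\quad\bar w(t+s)\ge\tfrac14e^s\epsilon\quad\text{for }0\le s\le\log8. \tag{4.4}
$$

We claim that $\bar w\ge\delta\equiv\epsilon/4$ at all times. Otherwise $\bar w(t_2)<\delta$ for some $t_2$. Let $t_1$ be the last time before $t_2$ with $\bar w(t_1)=\epsilon$. By (4.4), $t_2>t_1+\log8$ and $\bar w(t_1+\log8)\ge2\epsilon$. This contradicts the choice of $t_1$.

Next fix $s$ with $e^{-s}C_0\le\delta/4$. Then (4.3) gives
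$$
\left(\frac{2e^{2s}C_0}{\bar\rho(t+s)^2}\right)^\alpha\ge\frac\delta4,
$$
so $\bar\rho$ is bounded above. The first assertion now follows from (4.2). For the second, apply Lemma 2.2 between the times corresponding to $t-1$ and $t$. ∎

At this stage the origin might still approach one of the poles of the rescaled body, and the speed might tend to zero there. This is excluded in Section 7.

## 5. Monotonicity at the Poles

We work here in the generality needed for Section 8. Let $\Gamma\subset\mathrm{SO}_{n+1}$ be a compact connected group acting on $S^n$ with **cohomogeneity one**, that is, with an orbit of codimension one. There are then two singular orbits. The distance $\theta$ from one of them identifies the orbit space with an interval $[0,\theta_0]$ (see [B, Chapter IV]). For $\Gamma=\mathrm{SO}_n$ the singular orbits are the poles.

Two known facts will be used. Both concern a smooth solution $\varphi$ of a linear second-order parabolic equation with smooth coefficients.

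**Finiteness of zeros** (Angenent [An]). *Suppose the space variable ranges over a compact interval, and $\varphi$ never vanishes at its endpoints. Then $\varphi$ has finitely many zeros at each time after the initial one.*

**Unique continuation** (Escauriaza and Fernández [EF]). *Suppose the spatial domain is connected, and $\varphi$ vanishes to infinite order at an interior point $(p,\tau_0)$. Then $\varphi(\cdot,\tau_0)\equiv0$.*

**Lemma 5.1.** *Let $\Omega\subset S^n$ be a connected invariant neighborhood of a singular orbit $N$, and let $I$ be an open interval. Let $\varphi$ be an invariant solution of such an equation on $\Omega\times I$. If $\varphi=0$ on $N\times I$, then $\varphi\equiv0$.*

**Proof.** Take Fermi coordinates along $N$, with normal variable $\xi$. Then $\varphi$ depends only on $|\xi|$ and $\tau$. Its Taylor series in $\xi$ has the form $\sum c_m(\tau)|\xi|^{2m}$, with $c_0\equiv0$.

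Suppose $m\ge1$ is the first index with $c_m\not\equiv0$, and let $b^{ij}$ be the leading coefficients of the equation. The equation gives
$$
c_m(\tau)\,b^{ij}\partial_i\partial_j|\xi|^{2m}=O(|\xi|^{2m-1}).
$$
By ellipticity $b^{ij}\partial_i\partial_j|\xi|^{2m}\ge c|\xi|^{2m-2}$, so $c_m\equiv0$, a contradiction. Thus $\varphi$ vanishes to infinite order along $N\times I$, and unique continuation applies. ∎

**THEOREM 5.2.** *Suppose that a $\Gamma$-invariant solution of (2.1) shrinks to the origin. Then the value of $h$ on each singular orbit is a monotone function of $t$ for all large $t$.*

**Proof.** Consider the invariant Jacobi field $\varphi=\lambda h_t$ of (2.5). Suppose that it vanishes on a singular orbit for an interval of time. Then it vanishes identically on that interval by Lemma 5.1, and hence at all later times. In this case there is nothing to prove.

Otherwise there is a time $\tau_1>0$ at which $\varphi$ is non-zero on both singular orbits. It is then non-zero near these orbits for $\tau$ near $\tau_1$. On the rest of the orbit space it solves a parabolic equation in $\theta$ with smooth coefficients. So $\varphi(\cdot,\tau_1)$ has a finite number $m$ of zeros in $[0,\theta_0]$.

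Let $\tau_1<s_1<\dots<s_\ell$ be times at which $\varphi(0,\cdot)$ is non-zero with alternating signs. Let $U_j$ be the component of $\{\varphi\ne0\}$ in $[0,\theta_0]\times[\tau_1,s_j]$ which contains $(0,s_j)$.

We claim that $U_j$ meets the line $\tau=\tau_1$. If not, then $e^{-\Lambda\tau}|\varphi|$ attains a positive maximum over $\overline U_j$ at a point of $U_j$ with $\tau>\tau_1$. This is a local spatial maximum on $S^n$, even when it lies on a singular orbit. For large $\Lambda$ it contradicts $\varphi_\tau=L\varphi$.

Hence there is a path $\gamma_j$ in $U_j$ from $(0,s_j)$ to a point $(\theta_j,\tau_1)$. The paths $\gamma_j$ and $\gamma_{j+1}$ are disjoint, since $\varphi$ has opposite signs on them. Disjoint paths in a rectangle cannot join interlaced pairs of boundary points. Therefore $\theta_1<\dots<\theta_\ell$. The signs of $\varphi(\cdot,\tau_1)$ alternate at these points, so $\ell\le m+1$.

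Thus $h_t(0,\cdot)$ changes sign only finitely often. The same argument applies at $\theta_0$. ∎

**Corollary 5.3.** *Suppose in addition that $h$ is bounded on a singular orbit $N$. Suppose that for some $t_j\to\infty$ the functions $h(\cdot,t_j+t)$ converge smoothly on compact subsets of $\Omega\times\mathbf R$, with $\Omega$ as in Lemma 5.1, to a function $\tilde h$ with positive principal radii. Then $\tilde h$ is independent of $t$.*

**Proof.** By Theorem 5.2, the value of $h$ on $N$ has a finite limit, so $\tilde h_t=0$ on $N\times\mathbf R$. The function $\tilde h_t$ solves the linearization of (2.2). Apply Lemma 5.1. ∎

## 6. Self-Similar Solutions

A stationary solution of (2.2) satisfies $h=F$. When the dual function of Example 3.1(c) is concave, the closed solutions were shown to be spheres by Gao, Li and Wang [GLW]. For hypersurfaces of revolution there is a direct argument. It works for every curvature function, and it allows one pole to be singular.

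In this section $x,y,q,r,z$ are computed from $h$ as in Section 3.

**THEOREM 6.1.** *Let $h$ be a smooth, rotationally symmetric function on $\{\theta<\pi\}\subset S^n$, with $x,y>0$ and*
$$
h=\big(y\,g(q)\big)^{-\alpha}. \tag{6.1}
$$
*Suppose that $h$ and $q$ are bounded, and that $z(\pi/2)\ge0$. Then $h\equiv1$ on $[0,\pi/2]$. In particular $z(\pi/2)=0$.*

**Proof.** *Step 1: $q\le1$.* With $S=h$, the left side of (3.3) is $x-qy=0$. So $q$ has no local maximum greater than $1$ in $(0,\pi)$.

Suppose that $q(\theta_1)>1$. Since $q(0)=1$, we must then have $q\ge q(\theta_1)$ on $[\theta_1,\pi)$. The first equation in (3.2) shows that $y\to0$ as $\theta\to\pi$. Since $q$ is bounded, (6.1) gives $h\to\infty$, a contradiction.

*Step 2: comparison with a spheroid.* Define $k\ge0$ on $[0,\pi/2]$ by
$$
1/q=1+k\sin^2\theta .
$$
The function $k$ is smooth, and it would be constant on a spheroid. Let $k_0=\max k$ and $P=1+k_0\sin^2\theta$. Then $q\ge1/P$, and (3.2) gives
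$$
(\log y)'\ge(1/P-1)\cot\theta=-\tfrac12(\log P)' .
$$
Hence for $\theta\le\phi\le\pi/2$,
$$
x(\phi)\ge\frac{y(\phi)}{P(\phi)}\ge y(\theta)\,P(\theta)^{1/2}P(\phi)^{-3/2}.
$$
Note that $(P^{-1/2}\cos\phi)'=-(1+k_0)P^{-3/2}\sin\phi$. Using $z(\pi/2)\ge0$ and (3.1), we obtain
$$
z(\theta)\ge\int_\theta^{\pi/2}x\sin\phi\,d\phi\ge\frac{y(\theta)\cos\theta}{1+k_0},
\qquad\text{and so}\qquad
h=y\sin^2\theta+z\cos\theta\ge\frac{yP}{1+k_0}.
$$
Since $h'=(y-h)\tan\theta$, it follows that
$$
\frac{h'}h\le\frac{k_0\sin\theta\cos\theta}{P}\qquad\text{on }(0,\pi/2). \tag{6.2}
$$

*Step 3: $k_0=0$.* At a point of $(0,\pi/2)$ where $q'\le0$, equations (6.1) and (3.2) give
$$
\frac{h'}h\ge\alpha(1-q)\cot\theta=\frac{\alpha k\sin\theta\cos\theta}{1+k\sin^2\theta}\ge\frac{\alpha k\sin\theta\cos\theta}{P}.
$$
Comparing with (6.2), we find that
$$
\alpha k\le k_0\quad\text{at each point of }(0,\pi/2)\text{ where }(k\sin^2\theta)'\ge0. \tag{6.3}
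$$

Suppose that $k_0>0$, and let $\theta_*$ be the first point at which $k=k_0$. If $\theta_*>0$, there are points arbitrarily close to $\theta_*$, on its left, where $k'>0$. If $\theta_*=0$, then $(k\sin^2\theta)'>0$ for all small $\theta>0$. In both cases (6.3) applies along a sequence tending to $\theta_*$, and it gives $\alpha k_0\le k_0$. This is impossible since $\alpha>1$.

Thus $q\equiv1$ on $[0,\pi/2]$. Then $y$ is constant by (3.1), and $h=y^{-\alpha}$ is constant. Consequently $y=h$, and $h=1$. Finally $z(\pi/2)=-h'(\pi/2)=0$. ∎

## 7. Convergence to the Sphere

**THEOREM 7.1.** *Let $f$ be a curvature function satisfying (1.2), and let $\alpha>1$. Then every closed, strictly convex hypersurface of revolution in $\mathbf R^{n+1}$ contracts to a round point under (1.1). More precisely, $h(\cdot,t)\to1$ in $C^\infty(S^n)$.*

**Proof.** By Proposition 4.2 the solution shrinks to the origin. By Proposition 4.3 and Theorem 5.2, the limits
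$$
b_+=\lim_{t\to\infty}h(0,t)\qquad\text{and}\qquad b_-=\lim_{t\to\infty}h(\pi,t)
$$
exist in $[0,\infty)$, and $b_++b_->0$. After a reflection we may assume that $b_+>0$.

*Estimates away from the lower pole.* For large $t$ and $\theta\le\pi/3$ we have
$$
h(\theta,t)\ge h(0,t)\cos\theta\ge b_+/4 .
$$
Since $h$ is bounded above, (2.4) with a fixed large $s$ gives $F\ge c>0$ on this cap. By Lemma 3.3, the rescaled radius $y$ is bounded there. Elsewhere $y=r/\sin\theta\le C/\sin\theta$.

Now $F\le C$ and $q\le q_0$. So Lemma 3.4 bounds both rescaled radii above and below on each cap $\{\theta<\theta_1\}$ with $\theta_1<\pi$. Apply Lemma 3.5 to dilations of the solution, on intervals of unit length in $t$. This bounds all derivatives of $h$ on each such cap.

*Limits.* Every sequence $t_j\to\infty$ now has a subsequence along which $h(\cdot,t_j+t)$ converges smoothly on compact subsets of $\{\theta<\pi\}\times\mathbf R$. By Corollary 5.3 the limit $\tilde h$ is stationary. Thus it satisfies (6.1), with $\tilde h$ and $\tilde q$ bounded.

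*The lower pole.* Suppose that $b_-=0$. The rescaled body lies above the height $-h(\pi,t)$, so in the limit $\tilde z\ge0$ on $[0,\pi)$. Since $\tilde z$ is strictly decreasing, $\tilde z(\pi/2)>0$. This contradicts Theorem 6.1.

Hence $b_->0$. The estimates above then hold at both poles, and the convergence is smooth on all of $S^n$.

After a reflection, if necessary, $\tilde z(\pi/2)\ge0$. By Theorem 6.1, $\tilde h=1$ on the upper hemisphere and $\tilde z(\pi/2)=0$. The theorem therefore applies to the reflected function as well, and $\tilde h\equiv1$. Since the sequence $t_j$ was arbitrary, the proof is complete. ∎

**Corollary 7.2.** *Every closed, strictly convex hypersurface of revolution contracts to a round point under each of the speeds $H^\alpha$, $|A|^\alpha$ and $\sigma_k^{\alpha/k}$, for all $\alpha>1$ and $1\le k\le n$.*

**Proof.** Apply Example 3.1(a). A constant factor in the speed only changes the unit of time. ∎

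## 8. Other Symmetry Groups

In this section $f=H/n$. Two known theorems will be used.

**Contraction** (Schulze [S$_1$]). *Under the flow by $H^\alpha$, a closed, strictly convex hypersurface remains strictly convex and shrinks to a point in finite time.*

**Uniqueness** (Gao, Li and Ma [GLM]). *For $\alpha>1$, a closed, strictly convex hypersurface with $(H/n)^\alpha=\langle X,\nu\rangle$ is a round sphere.*

We also need two inequalities for the rescaled flow. They hold without symmetry and are proved in Appendix A:
$$
F\le Ch\quad\text{for large }t, \tag{8.1}
$$
$$
\text{if }F\text{ is bounded, then }F/\kappa_{\min}\text{ is bounded.} \tag{8.2}
$$

**THEOREM 8.1.** *Let $\alpha>1$, and let $\Gamma\subset\mathrm{SO}_{n+1}$ be a compact connected group acting on $S^n$ with cohomogeneity one. Then every closed, strictly convex, $\Gamma$-invariant hypersurface contracts to a round point under the flow by $H^\alpha$.*

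If $\Gamma$ fixes a non-zero vector, its orbits are the parallels about that vector, and Theorem 7.1 applies. So assume that it fixes none. The solution then shrinks to the origin. The theorem will follow from the next proposition.

**Proposition 8.2.** *There are constants with $0<c\le h\le C$.*

**Proof.** Suppose first that $\Gamma$ acts irreducibly. The orbit of a unit vector then spans $\mathbf R^{n+1}$ and has its center of mass at the origin. By compactness, its convex hull contains a ball about the origin whose radius does not depend on the vector. Hence $\min h\ge c\max h$, and (2.3) gives the result.

Otherwise $\mathbf R^{n+1}=V_1\oplus V_2$ is an orthogonal invariant splitting, with $n_i=\dim V_i\ge2$. An orbit of codimension one is open and closed in a product of spheres, and so it equals that product. Thus the solution is invariant under $\mathrm O(V_1)\times\mathrm O(V_2)$.

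Let $r_i(t)$ be the value of $h$ on the unit sphere of $V_i$. The rescaled body contains the balls of radius $r_i$ in $V_i$, and it lies in their product. Comparison with shrinking cylinders gives $r_i^{1+\alpha}\ge((n_i-1)/n)^\alpha$. By Theorem 5.2, each $r_i$ has a limit in $(0,\infty]$. By (2.3), at most one of these limits is infinite. It remains to exclude the case
$$
r_1\to\infty,\qquad r_2\to b<\infty .
$$

*Convergence to a cylinder.* Write the rescaled hypersurface as $|X_2|=U(\xi,t)$ with $\xi\in V_1$. The function $U$ is positive, radial and concave on $\{|\xi|<r_1\}$, and $U(0,t)=r_2$. Hence $U\to b$ and $DU\to0$ uniformly on compact sets. With $v=(1+|DU|^2)^{1/2}$, equation (2.2) reads
$$
U_t=U-\xi\cdot DU-v\,(H/n)^\alpha,\qquad H=-\operatorname{div}\frac{DU}v+\frac{n_2-1}{Uv}. \tag{8.3}
$$

Fix a compact set of values of $\xi$, and let $t$ be large. At the corresponding normals $\nu$ we have $h(\nu,t)\le C$ and $h(\nu,t-s)\ge r_2(t-s)/v\ge c$, with $c$ independent of $s$. By (2.4) and (8.1), $H$ is bounded above and below there. By convexity, $D^2U$ is bounded.

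Before rescaling, the speed satisfies $S_\tau=\alpha(S/H)(\Delta S+|A|^2S)$ along the normal trajectories. In the rescaled graph coordinates this is a locally uniformly parabolic linear equation for $F$ with bounded coefficients. The Krylov–Safonov estimate gives a local Hölder bound for $H$. The Schauder estimates for the second equation in (8.3) then give a local $C^{2,\gamma}$ bound for $U$ on each time slice.

Therefore $U\to b$ in $C^2$ on compact sets. By (8.3), $U_t(0,t)$ tends to $b-((n_2-1)/(nb))^\alpha$, and this limit must be zero.

*Instability of the cylinder.* The function $\omega=-\partial U/\partial\xi_1$ is positive where $\xi_1>0$. Differentiating (8.3) gives a linear equation $\omega_t=\mathcal A_t\omega$. The coefficients of $\mathcal A_t$ converge, uniformly on compact sets, to those of
$$
\mathcal A=\beta\Delta-\xi\cdot D+\alpha,\qquad\beta=\frac{\alpha b^2}{n_2-1}.
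$$
This operator is symmetric with respect to $e^{-|\xi|^2/2\beta}d\xi$, and $\mathcal A\xi_1=(\alpha-1)\xi_1$.

Since $\alpha>1$, a cut-off of $\xi_1$ with compact support in $\{\xi_1>0\}$ has positive Rayleigh quotient. Choose a ball $B$ which contains this support and has its closure in $\{\xi_1>0\}$. The principal Dirichlet eigenfunction $\psi>0$ on $B$ then satisfies $\mathcal A\psi=\mu\psi$ with $\mu>0$.

For small $\epsilon>0$ put $\Psi=\psi^{1+\epsilon}$. By the Hopf lemma $\psi^2+|D\psi|^2$ is bounded below on $B$, so
$$
\mathcal A\Psi=\big((1+\epsilon)\mu-\epsilon\alpha\big)\psi^{1+\epsilon}+\epsilon(1+\epsilon)\beta\,\psi^{\epsilon-1}|D\psi|^2\ \ge\ c\,\psi^{\epsilon-1}.
$$
On the other hand, $\Psi$ and its derivatives of order at most two are bounded by $C\psi^{\epsilon-1}$. Hence $\mathcal A_t\Psi>0$ in $B$ for all $t$ beyond some $t_1$.

Choose $\eta>0$ with $\omega>\eta\Psi$ on $\overline B$ at time $t_1$. By the maximum principle this inequality persists. It contradicts $DU\to0$. ∎

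**Proof of Theorem 8.1.** By Proposition 8.2, (2.4) and (8.1), we have $c\le F\le C$. So the principal curvatures are bounded above, and by (8.2) they are bounded below. Equation (2.2) is therefore uniformly parabolic.

Its right side is concave in $\nabla^2h$, since $F$ is a negative power of the harmonic mean of the radii. The Evans–Krylov and Schauder estimates (see [L]) bound all derivatives of $h$.

By Corollary 5.3, every subsequential limit as $t\to\infty$ satisfies $h=F$. By [GLM] it is a sphere. Then $h=F$ is constant, and this constant is $1$. ∎

## Appendix A. Two Inequalities for Powers of the Mean Curvature

Here $S=(H/n)^\alpha$ with $H=\operatorname{tr}R^{-1}$. We write $S'$ and $S''$ for the derivatives of $S$ with respect to the matrix $R$.

The first inequality follows from Andrews' Harnack estimate [A$_2$], whose short proof we include.

**Proof of (8.1).** The harmonic mean $S^{-1/\alpha}$ is a concave function of $R$. Hence
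$$
S''(B,B)\ge\left(1+\frac1\alpha\right)\frac{S'(B)^2}{S}
$$
for every symmetric matrix $B$. Differentiating $S_\tau=LS$ in time gives
$$
S_{\tau\tau}=LS_\tau+S''(R_\tau,R_\tau)\ge LS_\tau+\left(1+\frac1\alpha\right)\frac{S_\tau^2}S .
$$
At a spatial minimum of $Q=S_\tau/S$ we get $Q_\tau\ge(1+1/\alpha)Q^2$. Thus $Q\ge-\alpha/((1+\alpha)\tau)$, which says that $\tau^{\alpha/(1+\alpha)}S(\nu,\tau)$ is non-decreasing. For $\tau\ge T/2$ it follows that
$$
u(\nu,\tau)=\int_\tau^TS(\nu,s)\,ds\ge\tfrac12(T-\tau)\,S(\nu,\tau).
$$
That is, $F\le2(1+\alpha)h$. ∎

**Proof of (8.2).** Now let $R$, $H$ and $a$ be computed from the rescaled function $h$. Set $\mathcal D=\partial_t-a^{ij}\nabla_i\nabla_j$. Then
$$
\mathcal DF=F(\operatorname{tr}a-\alpha). \tag{A.1}
$$
Work at a point where $R$ is diagonal, so that $a$ is diagonal with entries $a_i=\alpha F\kappa_i^2/H$. The tensor $\nabla R$ is totally symmetric, and
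$$
\nabla_1\nabla_1R_{ii}=\nabla_i\nabla_iR_{11}+R_{ii}-R_{11}.
$$
Since $\alpha>1$,
$$
F''(\nabla_1R,\nabla_1R)\ge\frac{2\alpha F}H\sum_{i,j}\kappa_i^2\kappa_j(\nabla_1R_{ij})^2\ge2\kappa_1\sum_ia_i(\nabla_iR_{11})^2 .
$$
From $\partial_tR_{11}=R_{11}-\nabla_1\nabla_1F-F$ we therefore obtain
$$
\mathcal DR_{11}\le R_{11}(1-\operatorname{tr}a)+(\alpha-1)F-2\kappa_1\sum_ia_i(\nabla_iR_{11})^2. \tag{A.2}
$$

At a given time, choose a point and a unit direction $e_1$ which maximize $W=FR_{11}$. There $\nabla_iF=-F\kappa_1\nabla_iR_{11}$. So the cross term $-2\sum a_i\nabla_iF\,\nabla_iR_{11}$ in $\mathcal DW$ cancels $F$ times the last term of (A.2). Using (A.1), we are left with
$$
W_t\le(\alpha-1)(F^2-W).
$$
Hence $F/\kappa_{\min}$ never exceeds the larger of its initial maximum and $\sup F^2$. ∎

## References

[A$_1$] B. Andrews, *Contraction of convex hypersurfaces in Euclidean space*, Calc. Var. Partial Differential Equations **2** (1994), 151–171.

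[A$_2$] B. Andrews, *Harnack inequalities for evolving hypersurfaces*, Math. Z. **217** (1994), 179–197.

[A$_3$] B. Andrews, *Moving surfaces by non-concave curvature functions*, Calc. Var. Partial Differential Equations **39** (2010), 649–657.

[AGN] B. Andrews, P. Guan and L. Ni, *Flow by powers of the Gauss curvature*, Adv. Math. **299** (2016), 174–201.

[AM] B. Andrews and J. McCoy, *Convex hypersurfaces with pinched principal curvatures and flow of convex hypersurfaces by high powers of curvature*, Trans. Amer. Math. Soc. **364** (2012), 3427–3447.

[AMZ] B. Andrews, J. McCoy and Y. Zheng, *Contracting convex hypersurfaces by curvature*, Calc. Var. Partial Differential Equations **47** (2013), 611–665.

[An] S. Angenent, *The zero set of a solution of a parabolic equation*, J. Reine Angew. Math. **390** (1988), 79–96.

[B] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, New York, 1972.

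[BCD] S. Brendle, K. Choi and P. Daskalopoulos, *Asymptotic behavior of flows by powers of the Gaussian curvature*, Acta Math. **219** (2017), 1–16.

[EF] L. Escauriaza and F. J. Fernández, *Unique continuation for parabolic operators*, Ark. Mat. **41** (2003), 35–60.

[F] M. Franzen, *When maximum-principle functions cease to exist*, preprint, 2015.

[GLM] S. Gao, H. Li and H. Ma, *Uniqueness of closed self-similar solutions to $\sigma_k^\alpha$-curvature flow*, NoDEA Nonlinear Differential Equations Appl. **25** (2018), Art. 45.

[GLW] S. Gao, H. Li and X. Wang, *Self-similar solutions to fully nonlinear curvature flows by high powers of curvature*, J. Reine Angew. Math. **783** (2022), 135–157.

[Hu] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. **20** (1984), 237–266.

[LWW] H. Li, X. Wang and J. Wu, *Contracting axially symmetric hypersurfaces by powers of the $\sigma_k$-curvature*, J. Geom. Anal. **31** (2021), 2656–2702.

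[L] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[M] H. Matano, *Convergence of solutions of one-dimensional semilinear parabolic equations*, J. Math. Kyoto Univ. **18** (1978), 221–227.

[MMW] J. McCoy, F. Mofarreh and V.-M. Wheeler, *Fully nonlinear curvature flow of axially symmetric hypersurfaces*, NoDEA Nonlinear Differential Equations Appl. **22** (2015), 325–343.

[Sc] O. Schnürer, *Surfaces contracting with speed $|A|^2$*, J. Differential Geom. **71** (2005), 347–363.

[S$_1$] F. Schulze, *Evolution of convex hypersurfaces by powers of the mean curvature*, Math. Z. **251** (2005), 721–733.

[S$_2$] F. Schulze, *Convexity estimates for flows by powers of the mean curvature* (with an appendix by O. Schnürer and F. Schulze), Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **5** (2006), 261–277.

[Sm] K. Smoczyk, *Starshaped hypersurfaces and the mean curvature flow*, Manuscripta Math. **95** (1998), 225–236.

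[T] K. Tso, *Deforming a hypersurface by its Gauss–Kronecker curvature*, Comm. Pure Appl. Math. **38** (1985), 867–882.
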